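\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\usepackage{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Costly Search and Word-of-Mouth:\\ A Short Proof of Existence and of the Monopoly Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Atayev and Janssen study a duopoly in which consumers either search
for prices or wait for friends to report them. Their main theorem says that an
equilibrium with trade exists exactly when the search cost does not exceed a
threshold, and that prices approach the monopoly level as this cost vanishes.
We give a short proof. It rests on the observation that a consumer who hears
nothing from her friends is as well off as one who is quoted the reservation
price. Existence then follows from the intermediate value theorem, and the
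price limit from two one-line inequalities. These also show that, on any
network, every equilibrium price is within $2s/(1-\delta)$ of the monopoly
price, where $s$ is the search cost and $\delta$ the discount factor.

\bigskip
\noindent\textbf{JEL Classification}: D43, D83, D85

\noindent\textbf{Keywords}: Sequential Search; Word-of-Mouth; Diamond Paradox.
\end{abstract}

\section{Introduction}

Firms compete on price only if some buyers compare offers. When every quote is
costly, such buyers may be absent and the market may close altogether
(\citealp{diamond1971}). \citet{aj2021}, henceforth AJ, show that talking to
friends can keep it open. A consumer who leaves the searching to others
sometimes hears both prices in the market, and this disciplines the firms.
AJ's Theorem~1 describes when trade takes place and shows that, as search
becomes cheap, prices tend to the monopoly level.

In this paper we prove that theorem by a shorter route. We use three
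observations. A consumer without information can be treated as holding a quote
equal to the reservation price, which reduces the choice between searching and
waiting to a comparison of two prices. Next, the ratio of a price to the
reservation price has a distribution that depends only on the share of
searching consumers, and does so continuously even when nobody or everybody
searches. This gives existence. Finally, the distribution function of prices is
concave on its support, so the support has length at most twice the search
cost. This gives the limit.

The closest argument is AJ's own, and we keep its plan of solving for the search
cost that supports a given share of searchers.\footnote{We refer throughout to
the 2021 arXiv text of AJ. We have not consulted the text of the 2024 journal
version.} The execution differs in three respects. First, AJ compute the
expected price and the expected minimum price in closed form, establish a
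logarithmic inequality by comparing derivatives, and apply l'H\^{o}pital's rule
five times. We need none of these steps. Second, their appendix examines only
the limit in which everybody searches. We obtain both ends at once, which shows
that an equilibrium exists at the threshold itself. Third, we replace their
limit calculation for prices by an explicit bound that holds in every
equilibrium with trade.

The ingredients have precedents. Replacing an unsearched option by its
reservation value goes back to \citet{weitzman1979} and underlies the effective
values of \citet{kww2016}, \citet{armstrong2017} and \citet{cdk2018}. Writing
the expected price as an integral over quantiles is a device used by
\citet{jmw2005}. A benefit curve that vanishes at both ends appears in
\citet{bj1983}. Our two lemmas are the standard arguments of \citet{varian1980}
and \citet{stahl1989}. AJ obtain their content in the text preceding the
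theorem, and we prove them so that nothing is taken on trust. Word-of-mouth with
non-sequential search is studied by \citet{galeotti2010} and
\citet{atayev2021}.

Section 2 recalls the model. Section 3 derives the equilibrium conditions and
states the theorem, and Section 4 concludes. Proofs are in the appendix.

\section{The Model and a Preliminary Result}

Two firms with zero cost sell the same good and simultaneously choose
nonnegative prices, each according to a distribution function $F$. We write
$\underline p$ and $\overline p$ for the ends of its support. A unit mass of
consumers each want one unit, which they value at $v$. Visiting a firm reveals
its price and costs $s$, where $0<s<v$. A known price can be accepted at no
further cost.

There are two periods. With probability $q$ a consumer is \emph{active}: in
period~1 she visits a randomly chosen firm, may go on to the other, and then
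buys or leaves. Otherwise she is \emph{passive}: in period~2 she learns the
prices seen by her active friends, may search on the same terms, and then buys
or leaves. Consumers and firms discount period~2 by $\delta\in(0,1)$. A consumer
has $k\geq1$ friends with probability $t(k)$, where $t(1)<1$, and her decision
to be active does not depend on $k$. Friends decide whether and where to search
independently.

A \emph{reservation price equilibrium} (RPE) is a symmetric perfect Bayesian
equilibrium with positive sales. As in AJ, consumers believe that a price they
have not seen is drawn from $F$, whatever else they have seen. They accept an
offer when indifferent and split evenly between equal offers. The reservation
price $r$ is defined by
\begin{equation}\label{eq:stop}
E[(r-p)^+]=\int_0^r F(p)\,dp=s.
\end{equation}
The integral is continuous and unbounded in $r$, and strictly increasing once
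positive, so $r$ exists, is unique and is positive. A consumer who holds one
quote $x$ gains $E[(\min\{x,v\}-p)^+]-s$ from visiting the other firm. Hence she
does so if and only if $\min\{x,v\}>r$.

\begin{lemma}\label{lem:prelim}
Every RPE has $r\leq v$, $F(r)=1$ and $0<q<1$.
\end{lemma}

In words, nobody pays for a second quote, and prices are compared only by
passive consumers.

\section{Active Markets}

Suppose that $r\leq v$ and $F(r)=1$. Let $\alpha_j$ be the probability that a
passive consumer hears the prices of exactly $j$ firms, and put
$\tau(x)=\sum_k t(k)x^k$. Her friends all miss a given firm with probability
$\tau(1-q/2)$, so by inclusion and exclusion
\[
\alpha_0=\tau(1-q),\qquad
\alpha_2=1+\tau(1-q)-2\tau(1-q/2),\qquad
\alpha_1=1-\alpha_0-\alpha_2 .
\]
These are continuous functions of $q\in[0,1]$. We have $\alpha_2=0$ at $q=0$,
and $\alpha_2>0$ for $q>0$ because some consumers have at least two friends.

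We begin with consumers. Equation \eqref{eq:stop} now says $r=E[p]+s$, so an
active consumer earns $v-r$. A passive consumer who hears nothing can search and
also earn $v-r$, one period later. Let $Y$ be the lowest price she hears, with
$Y=r$ if she hears none. Waiting is then worth $\delta(v-E[Y])$, and consumers
are willing to randomize if and only if
\begin{equation}\label{eq:indiff}
v-r=\delta\,(v-E[Y]).
\end{equation}
This is AJ's indifference condition in a different form. Indeed, with
$E_{\min}[p]$ the expected minimum of the two prices,
$E[Y]=\alpha_0r+\alpha_1E[p]+\alpha_2E_{\min}[p]$, and substituting $r=E[p]+s$
turns \eqref{eq:indiff} into their equation (2),
\[
(1-\delta)(v-E[p])=(1-\delta\alpha_0)s+\delta\alpha_2\,(E[p]-E_{\min}[p]).
\]

Consider next the firms, and suppose that uninformed passive consumers search.
Those who hear both prices buy from the cheaper firm, and all others divide
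equally. A price $p\leq r$ that is not an atom of $F$ therefore earns
\[
\Pi(p)=p\,\bigl[A+B(1-F(p))\bigr],
\]
where
\[
A=\tfrac12\bigl[q+\delta(1-q)(1-\alpha_2)\bigr],\qquad B=\delta(1-q)\alpha_2 .
\]
For $0<q<1$, put $\eta=A/B$. The equal-profit condition $\Pi(p)=Ar$ gives
\begin{equation}\label{eq:cdf}
F(p)=1+\eta-\eta\,\frac rp
\quad\text{on}\quad
[\underline p,\overline p]=\Bigl[\frac{\eta r}{1+\eta},\,r\Bigr].
\end{equation}
Conditions \eqref{eq:stop}--\eqref{eq:cdf} are AJ's conditions
(1)--(3),\footnote{AJ write $\overline p=\min\{r,v\}$. The solutions are the
same, because $Y\leq r$ and \eqref{eq:indiff} force $r\leq v$.} and they are
both necessary and sufficient.

\begin{lemma}\label{lem:char}
The RPE are given exactly by the triples $(q,r,F)$ with $0<q<1$ that solve
\eqref{eq:stop}--\eqref{eq:cdf}. Each of them has $r<v$.
\end{lemma}

We can now state AJ's theorem, with a bound on prices added.

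\begin{theorem}\label{thm:main}
Fix $0\leq t(1)<1$ and $0<\delta<1$. There is a threshold $\overline s\in(0,v)$
such that an RPE exists exactly when $s\leq\overline s$. Every RPE is given by a
solution $(q,r,F)$ of \eqref{eq:stop}--\eqref{eq:cdf} and satisfies
\begin{equation}\label{eq:bound}
v-\frac{2s}{1-\delta}\;\leq\;\underline p\;<\;\overline p\;<\;v .
\end{equation}
As $s\to0$, the largest equilibrium search probability tends to $1$, and
$\underline p$ and $\overline p$ tend to $v$ uniformly over all RPE.
\end{theorem}

The idea of the proof is that each $q$ is an equilibrium for exactly one search
cost $S(q)$. If nobody or everybody searches, no one compares prices, all prices
equal $r$, and so $S(q)=r-E[p]=0$. In between, $S$ is positive and continuous,
and $\overline s$ is its maximum. As for prices, a consumer can gain at most $2s$
from waiting for a quote below $r$. She accepts the delay only if the surplus
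she postpones is also of order $s$, which requires $r$ to be close to $v$.

The word ``largest'' makes explicit the selection that AJ adopt in the discussion
following their theorem, where they single out the equilibrium with the higher
search probability as the stable one. Some selection is unavoidable: the proof
shows that the smallest equilibrium search probability tends to $0$. No other
limit is possible, since $S$ is bounded away from zero on compact subsets of
$(0,1)$. The conclusion about prices needs no selection.

\section{Conclusion}

We have shown that AJ's existence and limit results follow from one identity for
the value of waiting, continuity and concavity. The argument also gives a rate.
Since $\underline p<E[p]=r-s<v-s$, the lowest price in any RPE lies between $s$
and $2s/(1-\delta)$ below the monopoly price. The network thus affects whether
trade occurs, but not the order at which prices approach the monopoly level.

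\section*{Appendix A: Proofs}

\subsection*{Proof of Lemma \ref{lem:prelim}}

If $r>v$, nobody visits a second firm and a first visit yields
$E[(v-p)^+]-s<0$, so nothing is sold. Hence $r\leq v$. A firm that charges $r$
sells to the uninformed searchers who visit it first, so equilibrium profit is
positive and $\overline p\leq v$.

Suppose that $\overline p>r$. At a price above $r$, a firm sells only to
consumers who know both prices. If $F$ has no atom at $\overline p$, profit
therefore tends to zero as the price approaches $\overline p$. If it has an atom
there, all sales at $\overline p$ come from ties, and a slightly lower price at
least doubles them. Both cases contradict optimality, so $F(r)=1$ and
$E[p]=r-s$.

If $q$ is $0$ or $1$, no consumer compares prices in $[0,r]$, and demand is a
positive constant on this interval. Firms then charge $r$ for sure, which
contradicts $E[p]=r-s$. \hfill\rule{0.6em}{0.6em}

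\subsection*{Proof of Lemma \ref{lem:char}}

Whenever $q>0$, $F(r)=1$ and \eqref{eq:stop} holds, we have
$E[Y]\leq r-(1-\alpha_0)s<r$. Equation \eqref{eq:indiff} then gives
$v-r>\delta(v-r)$, that is, $r<v$. In particular, uninformed passive consumers
strictly prefer to search.

Take an RPE. By Lemma \ref{lem:prelim} consumers randomize, so \eqref{eq:indiff}
holds and $A,B>0$. The distribution $F$ has no atom, since a positive atom would
be undercut and a zero price earns less than $Ar$. Thus $\Pi$ is continuous on
$[0,r]$ and equals its maximum $\Pi^*$ on the support. For
$p\in[\underline p,r]$, let $p'$ be the largest point of the support not above
$p$. Then $F(p')=F(p)$, so $\Pi^*\geq\Pi(p)\geq\Pi(p')=\Pi^*$. Hence
$\Pi(p)=\Pi(r)=Ar$ on $[\underline p,r]$, which is \eqref{eq:cdf}.

Conversely, take a solution with $0<q<1$. As $r<v$, the consumer behavior
described in Sections 2 and 3 is optimal by \eqref{eq:stop} and
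\eqref{eq:indiff}. A firm earns $Ar$ on $[\underline p,r]$ and less below
$\underline p$. Above $r$ it earns nothing, because a consumer who sees such a
price learns the rival's lower one before buying. \hfill\rule{0.6em}{0.6em}

\subsection*{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:char}, it suffices to study the solutions of
\eqref{eq:stop}--\eqref{eq:cdf} with $0<q<1$.

\emph{Existence.} Put $z=B/A$. Since $A=\delta/2$ at $q=0$ and $A\geq q/2$
always, $z$ is continuous on $[0,1]$. It vanishes at $q=0$ and $q=1$ and is
positive in between. Equation \eqref{eq:cdf} says that $p=r/(1+zu)$, where
$u=1-F(p)$ is uniform on $[0,1]$. The lower of two prices corresponds to the
larger of two independent uniform draws, which has density $2u$. Hence
$E[p]=r\,m(q)$ and $E[Y]=r\,y(q)$, where
\[
m(q)=\int_0^1\frac{du}{1+zu},\qquad
y(q)=\alpha_0+\int_0^1\frac{\alpha_1+2u\alpha_2}{1+zu}\,du .
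\]
Both functions are continuous on $[0,1]$ with values in $(0,1]$, and $m=1$
exactly when $z=0$. Conditions \eqref{eq:stop} and \eqref{eq:indiff} become
$s=r(1-m)$ and $(1-\delta)v=r(1-\delta y)$. The second determines $r$, and the
first then reads
\[
s=S(q):=v\cdot\frac{1-\delta}{1-\delta y(q)}\cdot\bigl(1-m(q)\bigr).
\]
So RPE correspond to the roots of $S(q)=s$ in $(0,1)$. The fraction lies in
$(0,1]$. Thus $S$ is continuous on $[0,1]$, vanishes at both ends, and satisfies
$0<S<v$ in between. By the intermediate value theorem, a root exists if and only
if $s\leq\overline s:=\max S$, and $0<\overline s<v$.

\emph{Search.} The roots form a compact set. For any $q_0\in(0,1)$ and
$s<S(q_0)$, there is a root in $(q_0,1)$ and another in $(0,q_0)$. Hence, as
$s\to0$, the largest root tends to $1$ and the smallest to $0$.

\emph{Prices.} On $[\underline p,r]$ the function $F$ is concave and rises from
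$0$ to $1$, so it lies above its chord and \eqref{eq:stop} gives
$r-\underline p\leq2s$. Since $Y\geq\underline p$, equation \eqref{eq:indiff}
gives $v-r\leq\delta(v-\underline p)$. Adding the two inequalities,
\[
(1-\delta)(v-\underline p)\leq 2s .
\]
Together with $\underline p<\overline p=r<v$ this is \eqref{eq:bound}, and so
$\underline p,\overline p\to v$ uniformly as $s\to0$. \hfill\rule{0.6em}{0.6em}

\end{document}
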